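\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\Wmin}{\cW^{\textup{min}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\spn}{\operatorname{span}}
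\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}

\begin{document}

\title[Matrix convex inclusions and Kirchberg's conjecture]{Inclusions of matrix convex sets, the sharp exponent of undecidability, and the failure of Kirchberg's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cS$ and $\cT$ be matrix convex sets in $d$ variables, with $\cT=-\cT$. We determine, up to a factor $d^{o(1)}$, how well the least constant $C$ with $\cS\subseteq C\cT$ can be computed. The first $d+1$ levels determine $C$ within a factor $\sqrt{2d}$. We prove that no algorithm, whatever its running time, determines it within a factor $d^{1/2-\ep}$. For projections of free spectrahedra this holds in every fixed, sufficiently large number of variables. If $d$ may vary, it holds when $\cS$ is a free spectrahedron and $\cT$ is the symmetric part of a matrix range. For inclusion in the self-dual matrix ball the sharp exponent is $1/4$.

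The same construction determines the exponent with which Kirchberg's conjecture fails. On tensors of rank $d$ in $C^*(\bF_\infty)\otimes C^*(\bF_\infty)$, the largest ratio of the maximal to the minimal norm is $d^{1/2-o(1)}$. The proofs amplify the gap in the theorem $\mathrm{MIP}^*=\mathrm{RE}$ by means of quantum expanders.
\end{abstract}

\maketitle

\section{Introduction}

The starting point of this paper is the work of Davidson, Dor-On, Shalit and Solel \cite{DDSS}, who asked how one can tell whether a matrix convex set lies in a multiple of another. For matrix convex sets $\cS=\cup_n\cS_n$ and $\cT=\cup_n\cT_n$ in $d$ variables, put
\[
c(\cS,\cT)=\inf\{C>0:\cS\subseteq C\cT\},
\]
and let $c_n(\cS,\cT)$ be the corresponding constant for $\cS_n$ and $\cT_n$. We treat two problems which turn out to have the same answer.

\begin{problem}\label{prob:inclusion}
Given finite descriptions of $\cS$ and $\cT$, within what factor can $c(\cS,\cT)$ be computed?
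\end{problem}

\begin{problem}\label{prob:kirchberg}
How large can $\|t\|_{\max}/\|t\|_{\min}$ be for a tensor $t$ of rank $d$ in $C^*(\bF_\infty)\otimes C^*(\bF_\infty)$?
\end{problem}

Dilation theory gives a first answer to Problem \ref{prob:inclusion}. Following Helton, Klep, McCullough and Schweighofer \cite{HKMS}, it was shown in \cite{DDSS} that $c\le d\,c_1$ under symmetry assumptions on the first level; see also \cite{FNT17,PSS}. If both sets are free spectrahedra, inclusion is a semidefinite program \cite{HKM13}. However, the polar dual of a free spectrahedron is usually not one, and so this does not cover questions about normal dilations. A class of finitely described sets which is stable under duality is that of \emph{free spectrahedrops}, the projections of free spectrahedra \cite{HKM17}.

Kirchberg \cite{Kir} showed that the ratio in Problem \ref{prob:kirchberg} is always $1$ if and only if the Connes embedding problem has a positive answer. Ji, Natarajan, Vidick, Wright and Yuen \cite{JNVWY} refuted this by proving that $\mathrm{MIP}^*=\mathrm{RE}$ (see \cite{Oza} for the connection). By taking powers, one gets from their theorem a ratio $d^\delta$ for an unspecified $\delta>0$, and undecidability in Problem \ref{prob:inclusion} up to any constant factor. With $B(H)$ in place of $C^*(\bF_\infty)$, Junge and Pisier \cite{JP} found that the exponent is $1/2$.

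We show that the exponent is $1/2$ in both problems. Put
\[
\beta_d=\sqrt d\;e^{-3\sqrt{\log d}} .
\]
Our main result, Theorem \ref{thm:main}, says that for every sufficiently large $d$ no algorithm can distinguish between
\[
\cS\subseteq\cT \qquad\text{and}\qquad c(\cS,\cT)\ge\beta_d
\]
for symmetric free spectrahedrops in $d$ variables. On the other hand, $c\le\sqrt{2d}\,c_{d+1}$ whenever $\cT=-\cT$, and $c_{d+1}$ is computable (Theorem \ref{thm:upper}). Thus, up to a factor $d^{o(1)}$, no effective criterion for inclusion is better than testing matrices of size $d+1$.

If $d$ is allowed to vary, the same happens for the basic objects of \cite{DDSS}: free spectrahedra $\cD_A$, matrix ranges $\cW(B)$, and the self-dual matrix ball $\fD$. By Theorem \ref{thm:spectrahedra}, no algorithm approximates
\[
c\big(\cD_A,\cW(B)\cap-\cW(B)\big)\ \text{ within } d^{1/2-\ep},
\qquad\text{or}\qquad
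c(\cD_A,\fD)\ \text{ within } d^{1/4-\ep}.
\]
Both exponents are optimal. For the matrix cube problem, and dually for normal dilations, we obtain undecidability up to a factor $d^{1/4-o(1)}$ (Theorem \ref{thm:cube}). Finally, Theorem \ref{thm:kirchberg} shows that the largest ratio in Problem \ref{prob:kirchberg}, for sums of $d$ products of self-adjoint elements, lies between $\beta_d$ and $\sqrt{2d}$.

The new results are the lower bounds. The upper bound is a variant of known estimates for $d$-dimensional operator spaces \cite{JP,Pis95}. The amplification step is modelled on the iterated zig-zag product of Ben-Aroya and Ta-Shma \cite{BT}, and the idea of arranging that at most one of many expander steps is wasted is theirs. Jeronimo, Mittal, Roy and Wigderson \cite{JMRW} carried amplification of this kind over to operators, with a number of terms that grows with the size of the original family. A zig-zag product of quantum expanders appears in \cite{BST}. We interleave independently rotated quantum expanders, so that the number of terms does not depend on the input. A second construction then removes the projection at negligible cost in the number of variables.

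\medbreak
Section \ref{sec:background} contains preliminaries, and Section \ref{sec:upper} the upper bound. In Section \ref{sec:games} we extract a tensor with a constant gap from \cite{JNVWY}, and in Section \ref{sec:amplification} we amplify the gap. This is applied to free spectrahedrops in Section \ref{sec:drops}, to free spectrahedra in Section \ref{sec:spectrahedra}, and to tensor norms in Section \ref{sec:kirchberg}.

\section{Matrix convex sets and their descriptions}\label{sec:background}

\subsection{Duality and the matrix ball}
All matrix convex sets consist of $d$-tuples of self-adjoint complex matrices. A \emph{body} is a closed bounded matrix convex set $\cS$ with $0\in\operatorname{int}\cS_1$. It is \emph{symmetric} if $\cS=-\cS$. Its polar dual is
\[
\cS^\bullet=\Big\{Y:\sum_i X_i\otimes Y_i\le I\text{ for all }X\in\cS\Big\}.
\]
For a self-adjoint tuple $z$ in a unital C*-algebra, the matrix range $\cW(z)$ is the set of images of $z$ under unital completely positive (UCP) maps into matrix algebras, and $\cD_z=\{X:\sum z_i\otimes X_i\le 1\}$. We use the following facts from \cite[Sections 3 and 4]{DDSS}. Every body satisfies $\cS^{\bullet\bullet}=\cS$. Always $\cW(z)^\bullet=\cD_z$, and $\cD_z^\bullet=\cW(z)$ if $\cD_z$ is bounded. The matrix cube $\fC$, consisting of all tuples of self-adjoint contractions, has polar dual $\Wmin(D_d)$. This is the set of tuples with a commuting self-adjoint dilation whose spectrum lies in $D_d=\{x\in\bR^d:\sum|x_i|\le1\}$. By duality, a body which contains $\cW(z)$ and $\cW(z')$ also contains $\cW(z\oplus z')$.

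Let $\ol X$ denote the entrywise conjugate. The self-dual matrix ball of \cite[Section 9]{DDSS} is the body
\[
\fD=\Big\{X:\Big\|\sum_i X_i\otimes\ol{X_i}\Big\|\le1\Big\}.
\]
Haagerup's inequality \cite[Lemma 2.4]{Haa} states that, in the minimal norm,
\begin{equation}\label{eq:haagerup}
\Big\|\sum X_i\otimes\ol{Y_i}\Big\|^2\le
\Big\|\sum X_i\otimes\ol{X_i}\Big\|\,\Big\|\sum Y_i\otimes\ol{Y_i}\Big\|.
\end{equation}
Consequently
\begin{equation}\label{eq:radius}
c(\cS,\fD)^2=\sup_{X\in\cS}\Big\|\sum X_i\otimes\ol{X_i}\Big\|
=\sup_{X,Y\in\cS}\Big\|\sum X_i\otimes\ol{Y_i}\Big\|.
\end{equation}
If $\Omega=n^{-1/2}\sum_j e_j\otimes e_j$ and $\tr$ is the normalized trace, then
\begin{equation}\label{eq:omega}
\langle(a\otimes\ol a)\Omega,\Omega\rangle=\tr(a^*a)\quad\text{for }a\in M_n .
\end{equation}

\subsection{Free spectrahedrops}
\emph{Rational} will mean having coefficients in $\bQ(i)$. A rational \emph{free spectrahedrop} is a set of the form
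\[
\Big\{X: A_0\otimes I+\sum_iA_i\otimes X_i+\sum_jB_j\otimes Z_j\ge0\text{ for some }Z\Big\},
\]
where the $A_i$ and $B_j$ are finitely many rational self-adjoint matrices, and the $Z_j$ are self-adjoint and of the same size as the $X_i$. An algorithm receives such a set as the list of its coefficients. It \emph{approximates $c$ within $\alpha$} if it returns a rational $q$ with $q\le c\le\alpha q$. Each level of a rational free spectrahedrop is semialgebraic. So by Tarski's theorem, inclusions at any fixed level are decidable.

Let $\Gamma$ be a free product of finitely many finite groups, and let $\cA=M_N\otimes C^*(\Gamma)$, where $C^*(\Gamma)$ is the full group C*-algebra. Conjugating the coefficients in the basis $e_{ab}\otimes w$ of $M_N\otimes\bC[\Gamma]$ defines a conjugate linear $*$-automorphism $y\mapsto\ol y$ of $\cA$. If $\psi:\cA\to M_n$ is completely positive, then so is the map $\ol\psi$ given by $\ol\psi(\ol y)=\ol{\psi(y)}$.

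For $r\ge1$, let $B_r$ be the set of products of at most $r$ elements of the free factors, and let $\cE_r=M_N\otimes\spn B_{2r}$. For a linear map $\psi:\cE_r\to M_n$, put
\[
H(\psi)=\big[\psi(e_{ab}\otimes v^{-1}w)\big]_{(a,v),(b,w)},
\qquad a,b\le N,\quad v,w\in B_r .
\]
The next lemma is a standard moment argument; compare \cite{BTim,McC}.

\begin{lemma}\label{lem:moment}
A linear map $\psi:\cE_r\to M_n$ has a completely positive extension to $\cA$ if and only if $H(\psi)\ge0$. If $z$ is a rational self-adjoint tuple in $\cE_r$, then $\cW(z)$ and $\cW(z)^\bullet$ are rational free spectrahedrops, with descriptions computable from $z$.
\end{lemma}

\begin{proof}
The condition is necessary because $e_{ab}\otimes v^{-1}w=(e_{1a}\otimes v)^*(e_{1b}\otimes w)$. Conversely, write $H(\psi)=[R_{a,v}^*R_{b,w}]$ with $R_{a,v}:\bC^n\to K$. For a free factor $G$, the set $GB_{r-1}\subseteq B_r$ is invariant under left multiplication by $G$. Hence $\pi(g)R_{a,v}=R_{a,gv}$ defines a unitary representation of $G$ on the span of the ranges of the $R_{a,v}$ with $v\in GB_{r-1}$. Let $G$ act trivially on the orthogonal complement. Together these give a representation $\pi$ of $\Gamma$ on $K$, and by induction $\pi(w)R_{a,1}=R_{a,w}$ for $w\in B_r$. So $e_{ab}\otimes y\mapsto R_{a,1}^*\pi(y)R_{b,1}$ is a completely positive extension of $\psi$.

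Thus $X\in\cW(z)$ if and only if some $*$-preserving $\psi$ satisfies $\psi(1)=I$, $\psi(z_i)=X_i$ and $H(\psi)\ge0$. These are linear matrix inequalities in $X$ and in the values of $\psi$ on a rational self-adjoint basis.

Next, let $\Sigma$ be the cone of all sums
\begin{equation}\label{eq:sos}
\sum Q_{(a,v),(b,w)}\,e_{ab}\otimes v^{-1}w,\qquad Q\ge0 .
\end{equation}
Its elements are positive. It is closed, because the canonical trace of \eqref{eq:sos} is a fixed positive multiple of the trace of $Q$. A self-adjoint functional $\psi$ which is nonnegative on $\Sigma$ has $H(\psi)\ge0$, and so is positive. By separation, $\Sigma$ contains every positive element of $\cE_r$. Apply this with $Nn$ in place of $N$. It shows that $X\in\cW(z)^\bullet$ if and only if $1-\sum z_i\otimes X_i$ has the form \eqref{eq:sos} for a positive block matrix $Q$ with entries in $M_n$. This describes $\cW(z)^\bullet$.
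\end{proof}

\section{Inclusions from the first $d+1$ levels}\label{sec:upper}

\begin{lemma}\label{lem:upper}
Let $\cS$ be a nonempty closed bounded matrix convex set. There is $X^0\in\cS$, of size at most $d+1$, with the following property. If $X$ and $Y$ are self-adjoint $d$-tuples on a Hilbert space, $\cW(X)\subseteq\cS$, and every $X_i$ commutes with every $Y_j$, then
\[
\Big\|\sum X_iY_i\Big\|\le\sqrt{2d}\,\Big\|\sum X_i^0\otimes Y_i\Big\| .
\]
\end{lemma}

\begin{proof}
The statement is unchanged if we apply an invertible real matrix to the variables $X$ and its inverse transpose to $Y$. After discarding variables that vanish on $\cS$, we may assume that $\cS_1$ spans $\bR^d$.

For $X$ with $\cW(X)\subseteq\cS$ and a unit vector $\xi$, let $G(X,\xi)=[\langle X_iX_j\xi,\xi\rangle]_{i,j}$. This positive matrix does not change when $X$ is compressed to the span of $\xi,X_1\xi,\dots,X_d\xi$. So these matrices form a compact set, which is convex since $\cS$ is closed under direct sums. Choose $G=G(X^0,\xi^0)$, with $X^0$ of size at most $d+1$, to maximize $\det(G+\ol G)$. The maximum is positive because $\cS_1$ spans. After a change of variables, $G+\ol G=2I$, and in particular $0\le G\le2I$. Differentiating the determinant along the segment from $G$ to $G(X,\xi)$ gives $\sum_i\langle X_i^2\xi,\xi\rangle\le d$. Hence $\sum X_i^2\le dI$.

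Put $Z_i=\sum_jG_{ij}Y_j$. Then $\re Z_i=Y_i$, so $\sum X_iY_i=\re\sum X_iZ_i$. Moreover
\[
\sum_iZ_i^*Z_i=\sum_{j,l}(G^2)_{jl}Y_jY_l\le2\sum_{j,l}G_{jl}Y_jY_l .
\]
The last sum is a compression of $(\sum X_i^0\otimes Y_i)^2$. The lemma follows from $\|\sum X_iZ_i\|^2\le\|\sum X_i^2\|\,\|\sum Z_i^*Z_i\|$.
\end{proof}

\begin{theorem}\label{thm:upper}
If $\cS$ and $\cT$ are bodies and $\cT$ is symmetric, then
\[
c(\cS,\cT)\le\sqrt{2d}\;c_{d+1}(\cS,\cT)
\quad\text{and}\quad
c(\cS,\fD)\le(2d)^{1/4}c_{d+1}(\cS,\fD).
\]
Hence, for rational free spectrahedrops, there are algorithms which approximate these constants within $2\sqrt d$ and $2d^{1/4}$, respectively.
\end{theorem}

\begin{proof}
By symmetry and duality, $X\in C\cT$ if and only if $\|\sum X_i\otimes Y_i\|\le C$ for all $Y\in\cT^\bullet$. So the first inequality is Lemma \ref{lem:upper}, applied to $X\otimes I$ and $I\otimes Y$.

For $X\in\cS$, the lemma also gives $\|\sum X_i\otimes\ol{X_i}\|\le\sqrt{2d}\,\|\sum X_i^0\otimes\ol{X_i}\|$. The last norm is attained at an eigenvector, which has Schmidt rank at most $d+1$. So it is unchanged when $X$ is replaced by a suitable compression of size at most $d+1$. By \eqref{eq:haagerup}, it is at most $c_{d+1}(\cS,\fD)^2$.

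Finally, $0<c_{d+1}\le c$, and $c_{d+1}$ can be computed to any accuracy.
\end{proof}

\section{A tensor associated with a Turing machine}\label{sec:games}

A \emph{game} consists of a rational probability distribution $\mu$ on a finite set of pairs of questions $(u,v)$, a finite set of answers, and sets $F_{uv}$ of losing pairs of answers. A \emph{spatial strategy} consists of projection valued measures $(P^u_a)_a$ on $H$ and $(Q^v_b)_b$ on $K$, and a unit vector $\xi\in H\otimes K$. It loses with probability
\[
\sum_{u,v}\mu(u,v)\sum_{(a,b)\in F_{uv}}\|(P^u_a\otimes Q^v_b)\xi\|^2 .
\]

\begin{theorem}[{\cite[Section 12]{JNVWY}}]\label{thm:mip}
From a Turing machine $M$ one can compute a game with the following properties.
\begin{enumerate}
\item If $M$ halts, there are projection valued measures $(P^u_a)_a$ and $(Q^v_b)_b$ on one nonzero finite dimensional space such that $P^u_aQ^v_b=0$ whenever $\mu(u,v)>0$ and $(a,b)\in F_{uv}$.
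\item If $M$ does not halt, every spatial strategy loses with probability at least $1/2$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{JNVWY}, the halting case gives a perfect finite dimensional projective strategy which is consistent: $(P\otimes I)\xi=(I\otimes P)\xi$ for each of its projections $P$. These projections commute with the reduced density matrix of $\xi$, and restricting to its support gives (1). Part (2) is stated there in finite dimensions. It extends to all spatial strategies by truncating the Schmidt decomposition of $\xi$.
\end{remark}

By adding answers that always lose, we may assume that the set of answers is $\bZ_2^\ell$ with $\ell\ge1$. Let $\Gamma$ be the free product of copies $G_u$ and $G'_v$ of $\bZ_2^\ell$, one for each question to either player. From now on $P^u_a$ and $Q^v_b$ denote the projections
\[
P^u_a=2^{-\ell}\sum_{g\in G_u}(-1)^{a\cdot g}g,\qquad
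Q^v_b=2^{-\ell}\sum_{g\in G'_v}(-1)^{b\cdot g}g
\]
in $\bQ[\Gamma]$. Define
\begin{align*}
h&=\sum_{u,v}\mu(u,v)\sum_{(a,b)\in F_{uv}}Q^v_bP^u_aQ^v_b,\\
E&=\sum_{u,v}\mu(u,v)\sum_bQ^v_b\otimes Q^v_b
=\sum_{u,v}\mu(u,v)\,2^{-\ell}\sum_{g\in G'_v}g\otimes g,\\
\theta_M&=\tfrac13(1-h)\otimes(1-h)+\tfrac23E .
\end{align*}
Then $0\le h\le1$, and $0\le\theta_M\le1$ in any C*-tensor product. The weights are rational, so $\theta_M$ is the average of a finite list of tensors $a\otimes\ol a$, with repetitions, in which each $a$ is either $1-h$ or a group element.

\begin{lemma}\label{lem:gap}
If $M$ halts, then $h$ vanishes in some finite dimensional unitary representation of $\Gamma$, and $\|\theta_M\|_{\min}=1$. Otherwise $\|\theta_M\|_{\min}\le11/12$.
\end{lemma}

\begin{proof}
The first assertion follows from Theorem \ref{thm:mip}(1) and \eqref{eq:omega}. Suppose that $M$ does not halt. Represent $C^*(\Gamma)$ faithfully on $H$, and let $\xi\in H\otimes H$ be a unit vector. Put $\eta^v_b=(1\otimes Q^v_b-Q^v_b\otimes1)\xi$. Then
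\[
(P^u_a\otimes Q^v_b)\xi=(P^u_aQ^v_b\otimes1)\xi+(P^u_a\otimes1)\eta^v_b,
\]
and
\[
\sum_{a,b}\|(P^u_a\otimes1)\eta^v_b\|^2=\sum_b\|\eta^v_b\|^2
=2-2\sum_b\langle(Q^v_b\otimes Q^v_b)\xi,\xi\rangle .
\]
So Theorem \ref{thm:mip}(2) gives $\frac12\le2\langle(h\otimes1)\xi,\xi\rangle+4\langle(1-E)\xi,\xi\rangle$. Since $(1-h)\otimes(1-h)\le(1-h)\otimes1$, we conclude that
\[
1-\theta_M\ge\tfrac13\,h\otimes1+\tfrac23(1-E)\ge\tfrac1{12}. \qedhere
\]
\end{proof}

\section{Amplification by quantum expanders}\label{sec:amplification}

Powers of $\theta_M$ have an arbitrarily large gap, but far too many terms. We will place all of those terms on the diagonal of a single matrix, and use expanders to average over the diagonal. For an integer $s\ge2$, put
\begin{equation}\label{eq:parameters}
L=4^s,\qquad \lambda=\frac2{\sqrt L},\qquad k=L^s,\qquad
\kappa=(s+2)\lambda^{s-1}k=(s+2)2^{2s-1}\sqrt k .
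\end{equation}

\subsection{Expanders in general position}
Let $J$ be the projection onto $\bC\Omega$ in $\bC^N\otimes\bC^N$. For every unitary $V$, the operator $V\otimes\ol V$ fixes $\Omega$. Hastings \cite{Has} proved that for every even $L\ge4$, every $\delta>0$ and all large $N$, there are unitaries $V_1,\dots,V_L\in M_N$ with
\begin{equation}\label{eq:hastings}
\Big\|\frac1L\sum_jV_j\otimes\ol{V_j}-J\Big\|\le\frac{2\sqrt{L-1}}L+\delta .
\end{equation}
When $m$ divides $N$, fix diagonal projections $p_1,\dots,p_m\in M_N$ of equal rank with sum $I$.

\begin{lemma}\label{lem:expanders}
Given $s$, $m$ and a rational $\rho>0$, one can compute a multiple $N$ of $m$ and rational unitaries $V^{(i)}_j\in M_N$, for $i\le s$ and $j\le L$, such that the operators
\[
K_i=\frac1L\sum_jV^{(i)}_j\otimes\ol{V^{(i)}_j}-J
\]
satisfy $\|K_i\|<\lambda$ and
\begin{equation}\label{eq:generic}
\big|\langle q_{i-1}K_iq_iK_{i+1}\cdots K_{i'}q_{i'}\Omega,\Omega\rangle\big|<\rho
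\end{equation}
whenever $1\le i\le i'\le s$ and each $q_l$ is one of the projections $p_\alpha\otimes p_{\alpha'}$.
\end{lemma}

\begin{proof}
For large $N$, use \eqref{eq:hastings} to choose $V_j$ so that $K=\frac1L\sum V_j\otimes\ol{V_j}-J$ has norm less than $\lambda$. The range of $K$ lies in $\Omega^\perp$. Let $U_1,\dots,U_s$ be independent Haar unitaries, and set $V^{(i)}_j=U_iV_j$. Then $K_i=(U_i\otimes\ol{U_i})K$.

The inner product in \eqref{eq:generic} has the form $\langle(U_i\otimes\ol{U_i})\xi,\xi'\rangle$, where $\xi$ and $\xi'$ have norm at most $1$, do not depend on $U_i$, and $\xi\perp\Omega$. The representation $U\mapsto U\otimes\ol U$ is irreducible on $\Omega^\perp$. By Schur orthogonality, the inner product has mean square at most $1/(N^2-1)$. The number of conditions \eqref{eq:generic} does not depend on $N$. So for large $N$ they hold simultaneously with positive probability.

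All of the required inequalities are strict, and they are decidable for rational matrices. Rational unitaries are dense, by the Cayley transform. Therefore an exhaustive search finds $N$ and the $V^{(i)}_j$.
\end{proof}

\subsection{The construction}

\begin{proposition}\label{prop:amplify}
From $M$ and $s$ one can compute $N$ and rational contractions $x_1,\dots,x_k\in M_N\otimes\bC[\Gamma]\subseteq\cA$ with the following properties.
\begin{enumerate}
\item If $M$ halts, there is a finite dimensional unital representation $\pi$ of $\cA$ such that every $\pi(x_j)$ is unitary.
\item If $M$ does not halt, then $\|\sum_jx_j\otimes\ol{x_j}\|_{\min}\le\kappa$.
\item If $\|\theta_M\|_{\max}=1$, then some representation of $\cA\otimes_{\max}\cA$ has a unit vector fixed by every $x_j\otimes\ol{x_j}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\eta=2^{-s}\lambda^{s-1}$, and choose $n$ with $(11/12)^n\le\eta$. Expand
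\[
\theta_M^{\,n}=\frac1m\sum_{\alpha=1}^ma_\alpha\otimes\ol{a_\alpha},
\]
where each $a_\alpha$ is a product of group elements and copies of $1-h$. Apply Lemma \ref{lem:expanders} with $\rho=\eta\,m^{-2s}$, and let $\hat a=\sum_\alpha p_\alpha\otimes a_\alpha$. This is a contraction in $\cA$. Our $k=L^s$ elements are
\[
x_{j_1\dots j_s}=V^{(1)}_{j_1}\,\hat a\,V^{(2)}_{j_2}\,\hat a\cdots\hat a\,V^{(s)}_{j_s},
\qquad 1\le j_1,\dots,j_s\le L .
\]
In a representation where $h=0$, every $a_\alpha$ is unitary. So (1) follows from Lemma \ref{lem:gap}.

For (2), group the two matrix factors together, and write
\[
\Delta=\hat a\otimes\ol{\hat a}=\sum_{\alpha,\alpha'}(p_\alpha\otimes p_{\alpha'})\otimes(a_\alpha\otimes\ol{a_{\alpha'}}).
\]
Then
\begin{equation}\label{eq:product}
\frac1k\sum_jx_j\otimes\ol{x_j}=(J+K_1)\Delta(J+K_2)\Delta\cdots\Delta(J+K_s).
\end{equation}
Expand the right side into $2^s$ products of contractions. There are $s+1$ products with at most one factor $J$, and each has norm at most $\lambda^{s-1}$.

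In any other product, consider two successive occurrences of $J$ and the factors between them. If there is no $K_i$ between them, this segment is
\[
J\Delta J=J\otimes\frac1m\sum_\alpha a_\alpha\otimes\ol{a_\alpha}=J\otimes\theta_M^{\,n},
\]
because $\langle(p_\alpha\otimes p_{\alpha'})\Omega,\Omega\rangle=\delta_{\alpha\alpha'}/m$. By Lemma \ref{lem:gap} its norm is at most $\eta$. Otherwise the segment is $J\Delta K_i\Delta\cdots K_{i'}\Delta J$. Expanding each $\Delta$ writes it as a sum of at most $m^{2s}$ contractions, each multiplied by one of the inner products in \eqref{eq:generic}. Again its norm is at most $\eta$. Hence \eqref{eq:product} has norm at most $(s+1)\lambda^{s-1}+2^s\eta=\kappa/k$.

For (3), since $\theta_M\ge0$, some representation of $\Gamma\times\Gamma$ has a unit vector $\xi$ with $\theta_M\xi=\xi$. A vector fixed by an average of contractions is fixed by each of them, so $(a_\alpha\otimes\ol{a_\alpha})\xi=\xi$ for all $\alpha$. As $(p_\alpha\otimes p_{\alpha'})\Omega=0$ for $\alpha\ne\alpha'$, the vector $\Omega\otimes\xi$ is fixed by $\Delta$. It is also fixed by every $V\otimes\ol V$.
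\end{proof}

Now fix a large $d$. Let $s$ be the largest integer with $2\cdot4^{s^2}\le d$, and define a self-adjoint $d$-tuple in $\cA$ by
\begin{equation}\label{eq:z}
z=(\re x_1,\im x_1,\dots,\re x_k,\im x_k,0,\dots,0).
\end{equation}
Its entries are contractions, and
\begin{equation}\label{eq:realpart}
\sum_iz_i\otimes\ol{z_i}=\re\sum_jx_j\otimes\ol{x_j}.
\end{equation}
By Proposition \ref{prop:amplify} and \eqref{eq:omega},
\begin{equation}\label{eq:dichotomy}
\begin{aligned}
\Big\|\sum\pi(z_i)\otimes\ol{\pi(z_i)}\Big\|&=k &&\text{if $M$ halts},\\
\Big\|\sum z_i\otimes\ol{z_i}\Big\|_{\min}&\le\kappa &&\text{otherwise}.
\end{aligned}
\end{equation}
The choice of $s$ gives $\sqrt d<\sqrt2\cdot2^{(s+1)^2}$ and $2^{4s}\le e^{2.4\sqrt{\log d}}$. So for all sufficiently large $d$,
\begin{equation}\label{eq:ratio}
\frac k\kappa=\frac{2^{(s-1)^2}}{s+2}>\frac{\sqrt d}{\sqrt2\,(s+2)\,2^{4s}}\ge\beta_d .
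\end{equation}

\section{Undecidability in a fixed number of variables}\label{sec:drops}

Let $\nu$ be the tuple of diagonal $2d\times2d$ matrices whose joint spectrum is the set of vertices of $D_d$. Thus $\cW(\nu)=\Wmin(D_d)$ and $\cD_\nu=\fC$.

\subsection{The general inclusion problem}

\begin{theorem}\label{thm:main}
Fix a sufficiently large $d$. From a Turing machine $M$ one can compute rational free spectrahedrops $\cS$ and $\cT$ in $d$ variables, both symmetric bodies, such that
\begin{enumerate}
\item $c(\cS,\cT)\ge\beta_d$ if $M$ halts, and
\item $\cS\subseteq\cT$ if $M$ does not halt.
\end{enumerate}
In particular, no algorithm approximates $c(\cS,\cT)$ for such pairs within a factor smaller than $\beta_d$.
\end{theorem}

\begin{proof}
With $z$ as in \eqref{eq:z}, let $\tilde z=z\oplus(-z)\oplus\nu$, a tuple in $M_{2N+2d}\otimes C^*(\Gamma)$. Put
\[
\cS=\cW(\tilde z)\qquad\text{and}\qquad\cT=\kappa\,\cW(\ol{\tilde z})^\bullet .
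\]
By Lemma \ref{lem:moment}, these are rational free spectrahedrops which can be computed from $M$. The tuples $\tilde z$ and $-\tilde z$ are unitarily equivalent, and $D_d\subseteq\cS_1$. So both sets are symmetric bodies. As $\cW(\ol{\tilde z})=\{\ol Y:Y\in\cS\}$, formula \eqref{eq:radius} gives
\[
c(\cS,\cT)=c(\cS,\fD)^2/\kappa .
\]

If $M$ halts, then $\pi(z)\in\cS$. So $c(\cS,\cT)\ge k/\kappa\ge\beta_d$ by \eqref{eq:dichotomy} and \eqref{eq:ratio}. If $M$ does not halt, apply $\psi\otimes\ol\psi$ to \eqref{eq:dichotomy} for each UCP map $\psi$. This shows that $\cW(\pm z)\subseteq\sqrt\kappa\,\fD$. Also $\cW(\nu)\subseteq\fD$. Hence $\cS\subseteq\sqrt\kappa\,\fD$, and $\cS\subseteq\cT$.
\end{proof}

\begin{remark}
It does not help to be told that the inclusion holds at the first $n$ levels, where $n$ is any computable function of the data. Those levels can be checked, and a failure there already shows that $M$ halts.
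\end{remark}

\subsection{Normal dilations and the matrix cube}
The number $c(\cS,\Wmin(\cS_1))$ is the least $C$ such that every point of $\cS$ has a normal dilation with spectrum in $C\cS_1$. By \cite[Section 7]{DDSS}, it is also the best constant in the implication $\cS_1\subseteq\cT_1\Rightarrow\cS\subseteq C\cT$.

\begin{theorem}\label{thm:cube}
Fix a sufficiently large $d$. Consider the rational free spectrahedrops $\cS$ which are symmetric bodies with $\cS_1=D_d$. No algorithm distinguishes between
\[
\cS=\Wmin(D_d)\qquad\text{and}\qquad c(\cS,\Wmin(D_d))\ge\tfrac12\sqrt{\beta_d}.
\]
Likewise, for such sets $\cT$ with $\cT_1=[-1,1]^d$, no algorithm distinguishes between $\cT=\fC$ and $c(\fC,\cT)\ge\frac12\sqrt{\beta_d}$.
\end{theorem}

\begin{proof}
Choose a rational $\gamma$ with $\sqrt{2k\kappa}\le\gamma\le2\sqrt{k\kappa}$. Put
\[
\cS=\cW\big(\gamma^{-1}z\oplus(-\gamma^{-1}z)\oplus\nu\big)\qquad\text{and}\qquad\cT=\cS^\bullet .
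\]
Both $c(\cS,\Wmin(D_d))$ and $c(\fC,\cT)$ equal the supremum of $\|\sum X_i\otimes Y_i\|$ over $X\in\cS$ and $Y\in\fC$.

Suppose that $M$ does not halt. At most $2k$ of the $z_i$ are nonzero, so \eqref{eq:haagerup} and \eqref{eq:dichotomy} give $\|\sum z_i\otimes Y_i\|\le\sqrt{2k\kappa}\le\gamma$ for all $Y\in\fC$. Thus $\cT=\fC$ and $\cS=\Wmin(D_d)$. If $M$ halts, take $X=\gamma^{-1}\pi(z)$ and $Y=\ol{\pi(z)}$. Then the supremum is at least $k/\gamma\ge\frac12\sqrt{\beta_d}$.

An algorithm as in the statement would now solve the halting problem. First decide whether $\cS_1=D_d$, which is equivalent to $\cT_1=[-1,1]^d$. If this fails, then $M$ halts. If it holds, run the algorithm.
\end{proof}

\section{Free spectrahedra and the matrix ball}\label{sec:spectrahedra}

The descriptions in Section \ref{sec:drops} use a number of auxiliary variables which depends on $M$. To dispense with the projection, we must count these among the $d$ variables. We do so by iterating the construction $t$ times, in such a way that the gap is raised to the power $t$ while the auxiliary variables contribute only a fixed factor.

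\begin{theorem}\label{thm:spectrahedra}
Let $0<\ep<1/4$. No algorithm, given $d$ and a $d$-tuple $A$ of rational self-adjoint matrices with $\cD_A$ bounded, approximates
\begin{enumerate}
\item $c\big(\cD_A,\cW(\ol A)\cap-\cW(\ol A)\big)$ within $d^{1/2-\ep}$, or
\item $c(\cD_A,\fD)$ within $d^{1/4-\ep}$.
\end{enumerate}
By Theorem \ref{thm:upper}, both exponents are optimal.
\end{theorem}

\begin{proof}
Since $\cW(\ol A)=\cD_{\ol A}^\bullet$, formula \eqref{eq:radius} shows that the constant in (1) is the square of the constant in (2). So it suffices to show that $c(\cD_A,\fD)^2$ cannot be approximated within $d^{1/2-\ep}$. We may assume that $\ep$ is rational. By \eqref{eq:parameters}, we can fix $s$ so large that
\begin{equation}\label{eq:larges}
\frac{k^2}{8\kappa^2}\ge k^{1-\ep}.
\end{equation}

Given $M$, take $x_1,\dots,x_k$ from Proposition \ref{prop:amplify}. Define a completely positive map $\Phi:\cA\to M_k(\cA)$ by
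\[
\Phi(y)=[\,x_i^*yx_j+\delta_{ij}y\,]_{i,j},
\]
and write $\Phi(1)=[y_{ij}]$. Choose $r$ so that $\cE_r$ contains every $y_{ij}$. Let $\tau$ be the canonical tracial state of $\cA$. Let $f_1,\dots,f_m$ be a rational self-adjoint basis of $\cE_r\cap\ker\tau$, in which $f_1$ is a group element of order two. Compute a rational $\zeta\ge\sum_p\|f_p\|^2$.

\emph{The pencil.} Fix $t\ge1$. For $0\le l\le t$ and $1\le p\le m$, introduce a self-adjoint block matrix of variables
\[
Z_{l,p}=\sum_{v,w}E_{vw}\otimes X_{l,p,v,w}\in M_{k^l}\otimes M_n,
\qquad E_{vw}=\tfrac{1+i}2e_{vw}+\tfrac{1-i}2e_{wv}.
\]
The $E_{vw}$ form an orthonormal basis of the self-adjoint matrices, for the Hilbert--Schmidt inner product. The number of self-adjoint variables $X_{l,p,v,w}$ is
\[
d=m\sum_{l=0}^tk^{2l}\le2mk^{2t}.
\]
Define linear maps $\psi_l:\cE_r\to M_{k^l}\otimes M_n$ recursively by
\[
\psi_l(f_p)=Z_{l,p},\qquad\psi_0(1)=I,\qquad\psi_{l+1}(1)=[\psi_l(y_{ij})]_{i,j}.
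\]
Let $\cS$ be the set of $X$ such that $H(\psi_l)\ge0$ for $0\le l\le t$. This is a rational linear matrix inequality in $X$ alone.

At $X=0$ we have $\psi_l=\tau(\cdot)\Theta^{\otimes l}$, where $\Theta=[\tau(y_{ij})]\ge I$. Then $H(\psi_l)=N^{-1}I\otimes\Theta^{\otimes l}$, so the constant term of the pencil is positive definite. A rational congruence makes it diagonal. Every positive rational $q$ is a sum of four rational squares, so $qI_2=R^*R$ for some $R\in M_2(\bQ(i))$. Thus the direct sum of two copies of the pencil is rationally congruent to a monic pencil, and $\cS=\cD_A$ for a computable rational tuple $A$.

For $X\in\cS$, Lemma \ref{lem:moment} extends each $\psi_l$ to a completely positive map on $\cA$. Hence $\|Z_{l,p}\|\le\|f_p\|\,\|\psi_l(1)\|$ and $\|\psi_{l+1}(1)\|\le\|\Phi(1)\|\,\|\psi_l(1)\|$. So $\cS$ is bounded.

Now define $\Psi_l:\cA\otimes_{\min}\cA\to M_n\otimes M_n$ by
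\[
\Psi_l(a\otimes\ol b)=\sum_{v,w}\psi_l(a)_{vw}\otimes\ol{\psi_l(b)_{vw}} .
\]
This map is completely positive, since it is $\psi_l\otimes\ol{\psi_l}$ followed by the slice map of the vector $\sum_ve_v\otimes e_v$. Orthonormality of the $E_{vw}$ gives
\begin{equation}\label{eq:total}
\sum_{l,p,v,w}X_{l,p,v,w}\otimes\ol{X_{l,p,v,w}}=\sum_{l=0}^t\Psi_l\Big(\sum_pf_p\otimes\ol{f_p}\Big).
\end{equation}

\emph{Suppose that $M$ does not halt.} With $T=\sum x_j\otimes\ol{x_j}$, we have
\[
\sum_{i,j}y_{ij}\otimes\ol{y_{ij}}
=T^*T+\sum_j\big(x_j^*x_j\otimes1+1\otimes\ol{x_j^*x_j}+1\big).
\]
This has minimal norm at most $\kappa^2+3k\le4\kappa^2$, and its image under $\Psi_l$ is $\Psi_{l+1}(1)$. By induction $\|\Psi_l\|\le(4\kappa^2)^l$. So \eqref{eq:total} yields
\begin{equation}\label{eq:no}
c(\cD_A,\fD)^2\le2\zeta(4\kappa^2)^t .
\end{equation}

\emph{Suppose that $M$ halts.} The completely positive maps $\psi_0=\pi$ and $\psi_{l+1}=(\id_k\otimes\psi_l)\circ\Phi$ define a point of $\cS$. Regard the indices $v,w$ of $\psi_t$ as words of length $t$ in $k$ letters. If they differ in every position, then $\psi_t(f_1)_{vw}$ is a product of unitaries $\pi(x_i)^*$, $\pi(f_1)$ and $\pi(x_j)$. There are $(k(k-1))^t$ such pairs. Evaluate \eqref{eq:total} in the state given by $\Omega$. By \eqref{eq:omega}, these pairs contribute $1$ each and all other contributions are nonnegative. Hence
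\begin{equation}\label{eq:yes}
c(\cD_A,\fD)^2\ge(k^2/2)^t .
\end{equation}

By \eqref{eq:larges}, the ratio of the bounds in \eqref{eq:yes} and \eqref{eq:no} is at least $k^{(1-\ep)t}/(2\zeta)$. Compute $t$ so large that this exceeds $(2mk^{2t})^{1/2-\ep}$, and hence $d^{1/2-\ep}$. An approximation within $d^{1/2-\ep}$ would then decide whether $M$ halts.
\end{proof}

\section{Consequences for C*-tensor norms}\label{sec:kirchberg}

We need two further known facts. First, for an element of the rational group ring of a finitely presented group, one can compute a sequence of upper bounds converging to its norm in the full group C*-algebra \cite{FNT14}. Second, $\cA=M_N\otimes C^*(\Gamma)$ has the local lifting property, because this property passes to unital free products and to matrix algebras \cite{Kir,Pis96}. Thus for every unital surjection $q:C^*(\bF_\infty)\to\cA$ and every $r$, there is a UCP map $\sigma:\cE_r\to C^*(\bF_\infty)$ with $q\sigma=\id$.

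\begin{theorem}\label{thm:kirchberg}
Let $\Lambda_d$ be the supremum of $\|t\|_{\max}/\|t\|_{\min}$ over all nonzero $t=\sum_{i=1}^dy_i\otimes y_i'$ with self-adjoint $y_i,y_i'\in C^*(\bF_\infty)$. For all sufficiently large $d$,
\[
\sqrt d\;e^{-3\sqrt{\log d}}\le\Lambda_d\le\sqrt{2d}.
\]
\end{theorem}

\begin{proof}
For the upper bound, apply Lemma \ref{lem:upper} to $\cS=\cW(y)$ and to the images $X$ and $Y$ of $y$ and $y'$ under commuting representations. Since $X^0$ is a UCP image of $y$, we have $\|\sum X_i^0\otimes Y_i\|\le\|t\|_{\min}$.

For the lower bound, note that $\theta_M\in\bQ[\Gamma\times\Gamma]$. So the set of machines with $\|\theta_M\|_{\max}<1$ is recursively enumerable. By Lemma \ref{lem:gap} it contains no halting machine, and therefore it cannot contain all the others. Fix a machine $M$ which does not halt and has $\|\theta_M\|_{\max}=1$.

Let $z$ be the tuple \eqref{eq:z} for this machine. A vector fixed by a contraction is fixed by its adjoint. So Proposition \ref{prop:amplify} and \eqref{eq:realpart} give
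\[
\Big\|\sum z_i\otimes\ol{z_i}\Big\|_{\max}=k
\qquad\text{and}\qquad
\Big\|\sum z_i\otimes\ol{z_i}\Big\|_{\min}\le\kappa .
\]
Choose $r$ with every $z_i\in\cE_r$, take $q$ and $\sigma$ as above, and put $t=\sum\sigma(z_i)\otimes\sigma(\ol{z_i})$. The map $\sigma\otimes\sigma$ is contractive for the minimal norm, and $q\otimes q$ is contractive for the maximal norm. Hence $\|t\|_{\min}\le\kappa$ and $\|t\|_{\max}\ge k$. Now apply \eqref{eq:ratio}.
\end{proof}

The real and imaginary parts of an arbitrary tensor of rank $d$ are sums of $2d$ products of self-adjoint elements. So the ratio in Problem \ref{prob:kirchberg} is at most $2\Lambda_{2d}\le4\sqrt d$, and its largest value is $d^{1/2-o(1)}$.

\begin{remark}
Two questions are left open. We do not know whether the factor $e^{-3\sqrt{\log d}}$ in Theorems \ref{thm:main} and \ref{thm:kirchberg} can be replaced by a constant. For the matrix cube problem, Theorems \ref{thm:upper} and \ref{thm:cube} place the optimal exponent between $1/4$ and $1/2$, and we have not determined it.
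\end{remark}

\begin{thebibliography}{99}

\bibitem{BTim} M. Bakonyi and D. Timotin, \emph{Extensions of positive definite functions on free groups}, J. Funct. Anal. \textbf{246} (2007), 31--49.

\bibitem{BST} A. Ben-Aroya, O. Schwartz and A. Ta-Shma, \emph{Quantum expanders: motivation and construction}, Theory Comput. \textbf{6} (2010), 47--79.

\bibitem{BT} A. Ben-Aroya and A. Ta-Shma, \emph{A combinatorial construction of almost-Ramanujan graphs using the zig-zag product}, SIAM J. Comput. \textbf{40} (2011), 267--290.

\bibitem{DDSS} K.R. Davidson, A. Dor-On, O.M. Shalit and B. Solel, \emph{Dilations, inclusions of matrix convex sets, and completely positive maps}, Int. Math. Res. Not. (2017), 4069--4130.

\bibitem{FNT14} T. Fritz, T. Netzer and A. Thom, \emph{Can you compute the operator norm?}, Proc. Amer. Math. Soc. \textbf{142} (2014), 4265--4276.

\bibitem{FNT17} T. Fritz, T. Netzer and A. Thom, \emph{Spectrahedral containment and operator systems with finite-dimensional realization}, SIAM J. Appl. Algebra Geom. \textbf{1} (2017), 556--574.

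\bibitem{Haa} U. Haagerup, \emph{Injectivity and decomposition of completely bounded maps}, Lecture Notes in Math. \textbf{1132}, Springer, 1985, 170--222.

\bibitem{Has} M.B. Hastings, \emph{Random unitaries give quantum expanders}, Phys. Rev. A \textbf{76} (2007), 032315.

\bibitem{HKM13} J.W. Helton, I. Klep and S. McCullough, \emph{The matricial relaxation of a linear matrix inequality}, Math. Program. \textbf{138} (2013), 401--445.

\bibitem{HKM17} J.W. Helton, I. Klep and S. McCullough, \emph{The tracial Hahn--Banach theorem, polar duals, matrix convex sets, and projections of free spectrahedra}, J. Eur. Math. Soc. \textbf{19} (2017), 1845--1897.

\bibitem{HKMS} J.W. Helton, I. Klep, S. McCullough and M. Schweighofer, \emph{Dilations, linear matrix inequalities, the matrix cube problem and beta distributions}, Mem. Amer. Math. Soc. \textbf{257} (2019), no.~1232.

\bibitem{JMRW} F.G. Jeronimo, T. Mittal, S. Roy and A. Wigderson, \emph{Almost Ramanujan expanders from arbitrary expanders via operator amplification}, Proc. 63rd IEEE FOCS, 2022.

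\bibitem{JNVWY} Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen, $\mathrm{MIP}^*=\mathrm{RE}$, arXiv:2001.04383.

\bibitem{JP} M. Junge and G. Pisier, \emph{Bilinear forms on exact operator spaces and $B(H)\otimes B(H)$}, Geom. Funct. Anal. \textbf{5} (1995), 329--363.

\bibitem{Kir} E. Kirchberg, \emph{On non-semisplit extensions, tensor products and exactness of group C*-algebras}, Invent. Math. \textbf{112} (1993), 449--489.

\bibitem{McC} S. McCullough, \emph{Factorization of operator-valued polynomials in several non-commuting variables}, Linear Algebra Appl. \textbf{326} (2001), 193--203.

\bibitem{Oza} N. Ozawa, \emph{About the Connes embedding conjecture: algebraic approaches}, Jpn. J. Math. \textbf{8} (2013), 147--183.

\bibitem{PSS} B. Passer, O.M. Shalit and B. Solel, \emph{Minimal and maximal matrix convex sets}, J. Funct. Anal. \textbf{274} (2018), 3197--3253.

\bibitem{Pis95} G. Pisier, \emph{Exact operator spaces}, Ast\'erisque \textbf{232} (1995), 159--186.

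\bibitem{Pis96} G. Pisier, \emph{A simple proof of a theorem of Kirchberg and related results on C*-norms}, J. Operator Theory \textbf{35} (1996), 317--335.

\end{thebibliography}

\end{document}
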